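# How much quicker can a hotter paramagnet become a ferromagnet? Rigorous results for Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of Ising paramagnets prepared with zero magnetization, hotter samples order sooner after a quench. We prove this Mpemba effect for an Ising ferromagnet of large but finite interaction range, in every dimension $d\ge2$, in boxes comparable in size to the first domains. The energy curves cross for every pair of starting temperatures above the critical point and every positive final temperature below it. We obtain the size of the inversion in closed form, and find a crossing time that diverges as the inverse depth of the quench. In $d=2$ the gain can be unbounded: with probability close to one, the colder sample needs longer than any power of the time taken by the hotter one. Without the constraint on the magnetization, the inversion vanishes at leading order. For the nearest-neighbour chain we prove a permanent crossing, which shows that a phase transition is not required.

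---

Two samples of a material are put in the same cold bath. Can the one that was hotter finish relaxing first? When it does, one speaks of the Mpemba effect (ME) [1,2]. Examples are known in granular gases [3], spin glasses [4] and colloids [5]. Theories have been built on slow eigenmodes [6], on mean-field free energies [7] and on comparisons of microstates [8].

Vadakkayil and Das [9] found the effect in an unfrustrated ferromagnet. They simulated the square-lattice Ising model, prepared with equal numbers of up and down spins at a temperature $T_s>T_c$ and quenched to $T_l<T_c$. The energy curves for different $T_s$ crossed. They suggested that the crossing time diverges as $T_l\to T_c$, and that a phase transition might be necessary. Later simulations covered Potts and long-range models [10]. Recently Akram et al. [11] reported that the effect needs the restriction on the initial magnetization in $d=2$, though not in $d=3$. This evidence is numerical, and we know of no derivation of these crossings from the spin dynamics.

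In this work we give such a derivation. We keep the protocol of Ref. [9], but let each spin interact with all others within a large distance $R$. The closest mathematical work is that of De Masi, Orlandi, Presutti and Triolo [12]. Starting from independent spins, they showed that domains in this model form along the zeros of a Gaussian field, a picture also used phenomenologically in Ref. [13]. We take that picture from them. What we add is its form for correlated, constrained initial states in a finite box, and the resulting comparison of energies and ordering times. We also treat the nearest-neighbour chain. The nearest-neighbour square lattice is not covered by our proofs.

Consider $N=L^d$ spins $\sigma_x=\pm1$ on a periodic lattice, with $L$ even and $d\ge2$. Lengths are measured in units of $R$, so the lattice spacing is $1/R$ and the box has side $K=L/R$. Let $J\ge0$ be smooth, radial, nonincreasing and supported in the unit ball, with $\int J=1$. The local field, defined at every point of the box, and the Hamiltonian are

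$$h(x)=R^{-d}\sum_yJ(x-y)\sigma_y,\qquad H=-\tfrac12\sum_x\sigma_xh(x).$$

In the Glauber dynamics [14], each spin is redrawn at rate one with mean $\tanh\beta h_x^\circ$, where $\beta=1/T_l$ and $h_x^\circ=h(x)-R^{-d}J(0)\sigma_x$. The infinite system has a critical temperature that tends to $1$ as $R\to\infty$ [15,16]. We therefore fix $0<T_l<1<T_s\le\infty$ and put $b=1/T_s$.

The *free* initial state is the Gibbs state at $T_s$. The *constrained* state, as in Ref. [9], is the Gibbs state conditioned on $\sum_x\sigma_x=0$. We follow the energy $E(t)=\langle H\rangle/N$ and the ordering time $t_{\rm ord}$. The latter is the first time at which $|h|\ge m_\beta/2$ everywhere, where $m_\beta=\tanh\beta m_\beta>0$. The sample is then a single domain.

Set

$$\alpha=\beta-1,\qquad D=\frac\beta2\int J(x)x_1^2\,dx,\qquad t_*=\frac{\ln N}{2\alpha},\qquad \ell=\ln K .$$

We let $R\to\infty$ with $4\pi^2Dt_*/K^2\to\tau$, for any fixed $\tau>0$. Thus $K^2$ is of order $\ln R$, and larger $\tau$ means a smaller box.

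The results involve three objects. The first is the planar domain wall. Let $J_1$ be the one-dimensional marginal of $J$. It is known [18] that $\bar m=\tanh(\beta J_1*\bar m)$ has an odd, strictly increasing solution that approaches $\pm m_\beta$ exponentially. Put $\psi=J_1*\bar m$, so that $\psi'>0$, and define

$$w=\tfrac12\int(m_\beta^2-\bar m\psi)\,dz>0,\qquad E_\infty=-\tfrac12m_\beta^2 .$$

These are the energy of a wall per unit area and the limiting equilibrium energy per spin [17].

The second is the Gaussian field on the unit torus

$$Y(y)=\sum_{n\in\mathbb Z^d\setminus\{0\}}e^{-\tau|n|^2}Z_ne^{2\pi in\cdot y},\qquad \Theta=\langle Y^2\rangle=\sum_{n\ne0}e^{-2\tau|n|^2}.$$

The $Z_n$ are standard complex Gaussians, independent apart from $Z_{-n}=\bar Z_n$. We also use an independent standard real Gaussian $Z_0$.

The third is the number

$$\kappa=\frac{T_l(T_s-1)}{T_s-T_l}\quad\text{(constrained)},\qquad \kappa=1\quad\text{(free)}.\tag{1}$$

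In the constrained case $\kappa$ increases strictly from $0$ to $T_l$ as $T_s$ goes from $1$ to $\infty$. Subscripts 1 and 2 on $E$, $b$ and $\kappa$ will refer to starting temperatures $T_1<T_2$.

**Theorem 1.** *(a) For constrained starts and large $R$, $E_1(t)<E_2(t)$ for all $0\le t\le t_*$.*

*(b) For either preparation, uniformly for $t_*+\ell^3\le t\le t_*+K^{1/10}$,*

$$K\,[E(t)-E_\infty]\longrightarrow\frac{w\,\langle|\nabla Y|\rangle}{\sqrt{2\pi(\Theta+\kappa)}}.\tag{2}$$

Any two constrained curves therefore cross. Their first crossing time, and their ratio in the window of (b), obey

$$t_c=\frac{T_l\ln N}{2(1-T_l)}+O(\ell^3),\qquad \frac{E_1-E_\infty}{E_2-E_\infty}\to\sqrt{\frac{\Theta+\kappa_2}{\Theta+\kappa_1}}>1.\tag{3}$$

For free starts the ratio tends to one.

**Theorem 2.** *(a) The probability that $t_{\rm ord}\le t_*+\ell^3$ tends to the probability that $Y+\sqrt\kappa Z_0$ has no zero. This limit increases strictly with $\kappa$.*

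*(b) Let $d=2$ and $K^3\le t\le e^{\sqrt K}$. The upper and lower limits of $P(t_{\rm ord}>t)$ as $R\to\infty$ are both*

$$[\,2\sqrt2-2+o(1)\,]\;e^{-\tau}/\sqrt\kappa\qquad(\tau\to\infty).\tag{4}$$

*(c) Let $d=2$, with constrained starts. Given $T_l$, $T_2$ and $p<1$, there are $\tau$ and $T_1\in(1,T_2)$ such that, for all large $R$, the hotter sample has $t_{\rm ord}\le t_*+\ell^3$ and the colder has $t_{\rm ord}>e^{\sqrt K}$, each with probability at least $p$.*

Since $t_*$ is of order $K^2$, the time $e^{\sqrt K}$ exceeds every power of $t_*$.

The mechanism is as follows. The quench amplifies long-wavelength fluctuations from two sources. The initial state contributes a variance $\chi=1/(1-b)$, and the bath contributes $1/\alpha$. The constraint removes the first contribution from the uniform mode only. That mode, which favours a single domain, is left with relative variance $\alpha^{-1}/(\chi+\alpha^{-1})=\kappa$. A colder start thus strengthens only the modes that create walls.

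In the proofs, $c$ and $C$ denote positive constants independent of $R$, and

$$\varepsilon=R^{-d/2}\le e^{-cK^2},\qquad a(t)=N^{-1/2}e^{\alpha t}=e^{\alpha(t-t_*)}.$$

We write $\tilde O(y)$ for a quantity bounded by $K^Cy$, so that $\varepsilon=\tilde O(a)$. We write $O(K^{-\infty})$ for one smaller than every power of $1/K$. An event is *overwhelming* if its complement has probability smaller than every power of $1/R$. Such complements can be ignored when averaging quantities bounded by a power of $R$.

Let $\mathcal J$ be the matrix $R^{-d}J(x-y)$. Let $\hat J_n$ be its eigenvalue at the wave vector $k=2\pi n/K$ of the Brillouin zone, and put $\lambda_n=\beta\hat J_n-1$. Poisson summation gives $\sum_n|\hat J_n|=O(K^d)$. Up to errors smaller than every power of $1/R$, it also gives

$$\lambda_n=\alpha-Dk^2+O(k^4),\qquad \lambda_n\le\alpha-c\min(k^2,1).\tag{5}$$

We begin with the initial states. Let $S_n=1/(1-b\hat J_n)$, except that $S_0=0$ in the constrained state.

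**Lemma 1.** *Initially $\|h\|_\infty=\tilde O(\varepsilon)$ with overwhelming probability. Let $f_x=\sum_n\hat f_ne^{ik\cdot x}$ be real and $\tilde O(1)$. Put $W=N^{-1/2}\sum_xf_x\sigma_x$ and $v=\sum_nS_n|\hat f_n|^2$. Then*

$$\langle W^2\rangle=v+\tilde O(\varepsilon),\qquad\langle e^{iW}\rangle=e^{-v/2}+\tilde O(\varepsilon).$$

*Proof.* In the free state, Fisher's bound [16] gives $\langle\sigma_x\sigma_y\rangle\le(1-b\mathcal J)^{-1}_{xy}\le\delta_{xy}+C\varepsilon^2$. The first Griffiths inequality [19] and Newman's Gaussian inequality [20] give, for real $u_x$,

$$\langle e^{\sum u_x\sigma_x}\rangle\le\langle e^{\sum|u_x|\sigma_x}\rangle\le e^{\frac12\langle(\sum|u_x|\sigma_x)^2\rangle}\le e^{C\|u\|_2^2}.$$

Fisher's bound also gives $-\langle H\rangle\le CK^d$ at all inverse temperatures up to $b$. The partition function is therefore at most $2^Ne^{CK^d}$. By Jensen's inequality, its constrained part is at least $e^{-1}\binom N{N/2}$. Since $\ln N=O(K^2)$, the constraint has probability at least $e^{-CK^d}$.

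In both states, then, $|\sum u_x\sigma_x|\le K^d\|u\|_2$ except with probability $2e^{CK^d-cK^{2d}}$. The gradient of $h$ is bounded, so a union bound over a fine grid proves the first claim.

For the rest we use Stein's method [21]. In the constrained state we may assume $\sum f_x=0$. Then $u=(1-b\mathcal J)^{-1}f$ also has zero sum and is $\tilde O(1)$. Condition on $\sigma_x+\sigma_y$ and on all other spins. The conditional mean of $\sigma_x-\sigma_y$ is

$$(1-\sigma_x\sigma_y)\tanh[b(h(x)-h(y))+O(\varepsilon^2)].$$

Let $\phi(W)=W$, or $\phi(W)=e^{i\theta W}$ with $0\le\theta\le1$. Taylor expansion of the conditional covariance with $\phi(W)$ gives

$$\begin{aligned}&\big\langle\{\sigma_x-\sigma_y-b(1-\sigma_x\sigma_y)(h(x)-h(y))\}\,\phi(W)\big\rangle\\&\qquad=N^{-1/2}(f_x-f_y)\big\langle(1-\sigma_x\sigma_y)\phi'(W)\big\rangle+\tilde O(\varepsilon^2).\end{aligned}$$

Multiply by $N^{-3/2}u_x$ and sum over $x,y$, using that $u$, $f$ and $\sigma$ have zero sums. With $W'=N^{-1/2}\sum u_x\sigma_x=\tilde O(1)$, the factor of $\phi$ becomes

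$$W-bW'N^{-1}\sum_y\sigma_yh(y)=W+\tilde O(\varepsilon),$$

and that of $\phi'$ becomes $v+WW'/N$. Hence

$$\langle W\phi(W)\rangle=v\langle\phi'(W)\rangle+\tilde O(\varepsilon).$$

In the free state the same identity follows by multiplying the single-site relation $\langle(\sigma_x-bh(x))\phi\rangle=N^{-1/2}f_x\langle\phi'\rangle+\tilde O(\varepsilon^2)$ by $N^{-1/2}u_x$ and summing. The first choice of $\phi$ gives the variance. The second gives $\partial_\theta\langle e^{i\theta W}\rangle=-\theta v\langle e^{i\theta W}\rangle+\tilde O(\varepsilon)$, which we integrate. ∎

We turn to the evolution after the quench. The spins obey

$$d\sigma_x=(-\sigma_x+\tanh\beta h_x^\circ)\,dt+dM_x .$$

The $M_x$ are orthogonal martingales with jumps of size 2. Their predictable quadratic variations grow at rate $2(1-\sigma_x\tanh\beta h_x^\circ)$. Put

$$\eta(t,x)=R^{-d}\sum_yJ(x-y)\int_0^te^{-(t-s)}dM_y(s).$$

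A martingale with jumps at most $\delta$ and predictable quadratic variation at most $v$ ever exceeds $y$ in modulus with probability at most $2e^{-y^2/(2v+2\delta y)}$ [22]. Apply this on unit time intervals and on a fine spatial grid, with $v,\delta=O(\varepsilon^2)$. It gives $|\eta|\le CK^2\varepsilon$ for all $x$ and all $t\le R$, with overwhelming probability. We work on this event and that of Lemma 1. All times used below are less than $R$.

The field $g=h-\eta$ is continuous in time. Replacing a Riemann sum of a smooth function by its integral, we obtain

$$\partial_tg=F(g)+\tilde O(\varepsilon),\qquad F(g)=-g+J*\tanh\beta g.\tag{6}$$

Let $m(t,x)=\int_0^te^{-(t-s)}\tanh\beta h(s,x)\,ds$. Then $h=J*m+\tilde O(\varepsilon)$, and substitution in $H$ gives

$$\frac HN=-\frac1{2K^d}\int h\,m\,dx+\tilde O(\varepsilon).\tag{7}$$

We will repeatedly compare solutions. If $\partial_tV\le F(V)+\delta_1$ and $\partial_tV'\ge F(V')-\delta_2$, then $\Delta=(V-V')_+$ satisfies

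$$\partial_t\Delta\le-\Delta+\beta J*\Delta+(\delta_1+\delta_2)_+.\tag{8}$$

Thus order is preserved when $\delta_1+\delta_2\le0$, and errors grow at most as $e^{\alpha t}$. Comparison with constants gives

$$\|h(t)\|_\infty=\tilde O(a(t)),\qquad\|h(t)\|_\infty\le m_\beta+\tilde O(\varepsilon).\tag{9}$$

Let $\sigma^{\rm lin}$ solve $d\sigma^{\rm lin}=(\beta\mathcal J-1)\sigma^{\rm lin}dt+dM$, starting from $\sigma(0)$. For $t\le t_*$, Eq. (9) gives $\tanh\beta h^\circ-\beta h=\tilde O(a^2)$. Hence, in the supremum norm,

$$\sigma-\sigma^{\rm lin}=\int_0^te^{(\beta\mathcal J-1)(t-s)}(\tanh\beta h^\circ-\beta h)\,ds=\tilde O(a(t)^2).\tag{10}$$

The quadratic variation rates are $2+\tilde O(a)$. By Lemma 1, the modes $\hat\sigma_n=N^{-1/2}\sum_x\sigma_x^{\rm lin}e^{-ik\cdot x}$ therefore satisfy

$$\langle|\hat\sigma_n(t)|^2\rangle=e^{2\lambda_nt}S_n+2\int_0^te^{2\lambda_ns}ds+\tilde O(\varepsilon e^{2\alpha t}).\tag{11}$$

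We now identify the pattern present just before saturation. Put $t_0=t_*-\ell^2$ and $a_0=a(t_0)=O(K^{-\infty})$.

**Lemma 2.** *The dynamics can be coupled to a centred stationary Gaussian field $X_R$ on the unit torus so that, except with probability $O(K^{-\infty})$,*

$$\sup_x|h(t_0,x)/a_0-X_R(x/K)|\le K^{-3},\qquad\|X_R\|_{C^2}\le\ell.\tag{12}$$

*The Fourier variances of $X_R$ are at most $Ce^{-c|n|^2}$, and they converge to those of*

$$X=(\chi+\alpha^{-1})^{1/2}\,(Y+\sqrt\kappa Z_0).$$

*In particular, $X_R\to X$ in law in $C^2$.*

*Proof.* It suffices to consider lattice points, since $h$ has bounded gradient. By Eq. (10),

$$h(t_0,x)/a_0=\sum_n\hat J_ne^{-\alpha t_0}\hat\sigma_n(t_0)e^{ik\cdot x}+O(K^{-\infty}).$$

By Eqs. (5) and (11), the moduli of the terms with $|n|>\ell$ have total mean $\tilde O(e^{-c\ell^2})$. Markov's inequality disposes of them.

For $|n|\le\ell$ put

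$$\zeta_n=e^{-\lambda_nt_0}\hat\sigma_n(t_0)=\hat\sigma_n(0)+\int_0^{t_0}e^{-\lambda_ns}d\hat M_n .$$

Take a real linear combination of the $\zeta_n$ with coefficients $\tilde O(1)$. Its martingale part $\mathcal M$ has jumps $\tilde O(\varepsilon)$. The predictable quadratic variation of $\mathcal M$ differs from a deterministic function $v(t)$ by $\tilde O(\varepsilon)$ in total variation. By Itô's formula, the bounded process $\exp[i\mathcal M(t)-(v(t_0)-v(t))/2]$ has total drift $\tilde O(\varepsilon)$.

Together with Lemma 1, this shows that the characteristic function of $\zeta$, at arguments $\tilde O(1)$, is within $\tilde O(\varepsilon)$ of that of a Gaussian vector $\zeta^G$. The $\zeta_n^G$ are independent apart from conjugation, with variances $S_n+1/\lambda_n$.

Both vectors have $\nu=O(\ell^d)$ real coordinates. Add to each coordinate an independent Gaussian of standard deviation $K^{-5}$. Fourier inversion, split at arguments of modulus $K^7$, shows that the two resulting densities differ by at most $K^{C\nu}\varepsilon$. The smoothed Gaussian vector lies in $[-K,K]^\nu$ except with probability $O(K^{-\infty})$. Since $K^{C\nu}=R^{o(1)}$, the smoothed laws are within $O(K^{-\infty})$ in total variation. So $\zeta$ and $\zeta^G$ can be coupled to within $K^{-4}$ in each coordinate, with failure probability $O(K^{-\infty})$.

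Let $X_R$ have Fourier coefficients $\hat J_ne^{(\lambda_n-\alpha)t_0}\zeta_n^G$ for $|n|\le\ell$. The first bound in Eq. (12) follows. By Eq. (5), the variances are at most $Ce^{-c|n|^2}$. They tend to $e^{-2\tau|n|^2}(\chi+\alpha^{-1})$, except that the constrained zero mode has limit $\alpha^{-1}=\kappa(\chi+\alpha^{-1})$. Gaussian tails give the $C^2$ bound. ∎

Next we show that walls form on the zeros of $X_R$. Fix $x$ and write

$$A=X_R(x/K),\qquad B=(\nabla X_R)(x/K),\qquad z=KA/|B|,\qquad\rho=K^{1/5}.$$

**Lemma 3.** *Assume Eq. (12), and let $t_*+\ell^3/2\le t\le t_*+K^{1/10}$. Up to errors $O(K^{-\infty})$:*

*(i) if $|A|\ge2\ell\rho/K$, then $h(t,x)=m_\beta\,{\rm sign}A$;*

*(ii) if $|A|<2\ell\rho/K$ and $|B|\ge K^{-1/4}$, then $\psi(z-K^{-1/4})\le h(t,x)\le\psi(z+K^{-1/4})$.*

*Proof.* Extend $g$ periodically. In Eq. (8), bounded initial data farther than $\rho$ from $x$ contribute at most $C\sum_{j\ge\rho}(\beta s)^j/j!$ at $x$ after a time $s$. The error in Eq. (6) contributes $\tilde O(\varepsilon e^{\alpha s})$. For $s\le2K^{1/10}$ both are $O(K^{-\infty})$. We therefore need to compare initial data only in the ball $|y-x|\le\rho$. There Taylor's formula gives

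$$|g(t_0,y)/a_0-A-B\cdot(y-x)/K|\le K^{-3/2}.\tag{13}$$

In case (i), $g(t_0)$ has one sign in the ball, and modulus at least $a_0/K$. The spatially constant solution started from $a_0/K$ reaches $m_\beta/2$ in a time $O(\ell^2)$, and then converges exponentially to $m_\beta$. With Eq. (9), this proves (i).

In case (ii), put $\delta=a_0|B|/K$ and $\varphi(r)=\delta\max(-K,\min(r,K))$. We have $|z|\le K^{1/2}$. By Eq. (13), $g(t_0,y)$ lies between the two values

$$\varphi\big(z+B\cdot(y-x)/|B|\pm K^{-1/4}\big).$$

It remains to show that the planar solution $\Psi$ started from $\varphi$ is within $O(K^{-\infty})$ of $\psi$.

On odd functions, convolution with $J_1$ acts on the half-line $r>0$ through the kernel $J_1(r-r')-J_1(r+r')\ge0$. Comparison therefore holds on that half-line, where initially $c\delta\psi\le\varphi\le\psi$. For $0\le\theta\le1$ and $0\le y\le\beta$, we have $\tanh\theta y-\theta\tanh y\ge c\theta(1-\theta)y^3$. Hence on $r>0$

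$$F(\theta\psi)\ge c\,\theta(1-\theta)\,J_1*\psi^3\ge c'\theta(1-\theta)\psi .$$

The last step holds because $J_1*\psi^3$ is odd and has an everywhere positive derivative, while $\psi\le C\min(r,1)$.

Thus $\theta(t)\psi\le\Psi\le\psi$ on $r>0$, where $\dot\theta=c'\theta(1-\theta)$ and $\theta(t_0)=c\delta\ge e^{-2\alpha\ell^2}$. For $t-t_0\ge\ell^3/2$ this gives $1-\theta=O(K^{-\infty})$. ∎

We can now compare the energy curves.

*Proof of Theorem 1.* (a) First let $t\le t_*-\ell^2/2$, so that $a=O(K^{-\infty})$. By Eqs. (9) and (10), replacing $\sigma$ by $\sigma^{\rm lin}$ changes $H/N$ by $\tilde O(a^3)$. Equation (11) then gives

$$E_2-E_1=\frac{b_1-b_2}{2N}\sum_{n\ne0}\frac{\hat J_n^2\,e^{2\lambda_nt}}{(1-b_1\hat J_n)(1-b_2\hat J_n)}+\tilde O(a^3).$$

All terms of the sum are nonnegative. Those with $|n|=1$ contribute at least $ca^2$, by Eq. (5). So $E_2>E_1$.

For the remaining times, let $U$ be the odd solution of $\alpha yU'=-U+\tanh\beta U$ with $U(y)=y+O(y^3)$. It satisfies $0<U'\le1$. On the event (12), the function $V=U(a(t)X_R(x/K))$ solves $\partial_tV=F(V)$ up to $O(a\ell/K)$. By Eq. (8), $h-V=O(a\ell^3/K)$ on $[t_0,t_*]$.

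Since $\partial_tV=-V+\tanh\beta V$, we also have $m-V=\tilde O(a_0)+O(a\ell^3/K)$. The first term is negligible for $t\ge t_*-\ell^2/2$. Off the event (12), Eq. (9) still gives $hm=\tilde O(a^2)$. Equation (7) therefore yields, uniformly on $[t_*-\ell^2/2,t_*]$,

$$E(t)=-\tfrac12\langle U(aX(0))^2\rangle+o(a^2).$$

The variance of $X(0)$ is $(\chi+\alpha^{-1})\Theta+\alpha^{-1}$, which is larger for the colder start. The difference of the two averages, divided by $a^2$, is thus positive and continuous on $0<a\le1$. It has a positive limit at $a=0$, so it is bounded away from zero. This proves (a).

(b) By stationarity, $A$ and $B$ are independent Gaussians, and their limiting laws are nondegenerate. The case omitted from Lemma 3 has probability $O(\ell K^{-4/5-d/4})=o(1/K)$. So has the failure of Eq. (12). Both may be discarded, because $h$ and $m$ are bounded.

For $t\ge t_*+\ell^3$, times before $t_*+\ell^3/2$ contribute $O(K^{-\infty})$ to $m$. So $m$ obeys the bounds of Lemma 3 with $\bar m$ in place of $\psi$. In case (i) we have $|z|\ge2\rho$. In both cases, therefore,

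$$m_\beta^2-hm=m_\beta^2-\psi(z)\bar m(z)+O\big(\min(K^{-1/4},e^{-c|z|})\big)+O(K^{-\infty}).$$

If $p_R$ is the density of $A$, then for integrable $f$

$$K\langle f(z)\rangle=\Big\langle|B|\int f(r)\,p_R(r|B|/K)\,dr\Big\rangle .$$

The error terms thus contribute $o(1/K)$. By dominated convergence and Eq. (7),

$$K(E-E_\infty)\to\frac{w\langle|\nabla X|\rangle}{\sqrt{2\pi\langle X^2\rangle}} .$$

The factor $(\chi+\alpha^{-1})^{1/2}$ cancels, leaving Eq. (2). ∎

At later times in $d=2$, the outcome depends on whether the walls wind around the box. Trapping in stripes is familiar from zero-temperature simulations [23]. We control it with barriers of the type introduced by Fife and McLeod [24].

*Proof of Theorem 2.* (a) Put $t_1=t_*+\ell^3$. By Eq. (9) there is no ordering before $t_0$. If $|X_R|\ge1/\ell$ everywhere, Lemma 3(i) gives $t_{\rm ord}\le t_1$.

Suppose instead that $X_R>1/\ell$ at one point and $X_R<-1/\ell$ at another. Local comparison with the zero solution keeps $h\ge-O(K^{-\infty})$ at the first and $h\le O(K^{-\infty})$ at the second, throughout $[t_0,t_1]$. Hence $t_{\rm ord}>t_1$.

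Since $\kappa>0$, the maximum and minimum of $X$ have no atom at zero, and the stated limit follows. It equals

$$P(\sqrt\kappa Z_0>-\min Y)+P(\sqrt\kappa Z_0<-\max Y).$$

This increases strictly with $\kappa$, because $\min Y<0<\max Y$.

(b) Consider closed lines parallel to the axes. Let $\mathcal S$ be the event that $X$ is positive on one such line and negative on a parallel one. Let $\mathcal C$ be the event that $X$ has one strict sign on a horizontal and a vertical line together. We claim that, for $K^3\le t\le e^{\sqrt K}$,

$$P(\mathcal S)-o(1)\le P(t_{\rm ord}>t)\le1-P(\mathcal C)+o(1).\tag{14}$$

Both events are open in the uniform topology. At an arbitrarily small cost in probability, we may therefore assume that $|X_R|>\delta$ within distance $4\delta$ of the lines, for a small fixed $\delta$. By Lemma 3(i), $g(t_1)=\pm m_\beta+O(K^{-\infty})$ on the corresponding bands of the box.

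Since $\beta(1-m_\beta^2)<1$, the slope of $\tanh\beta y$ is at most $1-2\gamma$ near $y=\pm m_\beta$, for some small $\gamma>0$. It is at most $\beta$ everywhere. Hence there is a constant $z_0$ such that, for every 1-Lipschitz function $z(x)$ and every small $q>0$,

$$F(\psi(z)-q)\ge F(\psi(z))+2\gamma q-\beta q\,\mathbf 1_{|z|\le z_0}.\tag{15}$$

*Stripes survive.* Let $z=r(t)-{\rm dist}(x,\text{positive line})$ and $V=\psi(z)-q(t)$, with

$$q=K^{-2}e^{-\gamma(t-t_1)}+e^{-K^{3/4}},\qquad \dot r=-\frac{\beta q}{\min_{|z|\le z_0}\psi'},\qquad r(t_1)=2\delta K .$$

Then $V\le g$ at $t_1$, by Lemma 3(i) on the band and by Eq. (9) off it. Up to time $e^{\sqrt K}$, $r$ changes by $o(1)$.

The term $F(\psi(z))$ vanishes except near the two kinks of the distance function, where it is $O(e^{-cK})$. Equation (15) and $\dot q\ge-\gamma q$ give

$$F(V)-\partial_tV\ge\gamma q-O(e^{-cK}),$$

which exceeds the error in Eq. (6). So $g\ge V$ until $e^{\sqrt K}$, and $h$ stays near $m_\beta$ on the positive line. Likewise it stays near $-m_\beta$ on the negative line. Ordering before $t_1$ was excluded in (a). This proves the lower bound in Eq. (14).

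*Enclosed domains disappear.* On $\mathcal C$, take the sign to be positive, and cut the box along the two lines to obtain a square $Q$. Outside the concentric square $Q'$ of side $(1-8\delta)K$, we have $g(t_1)=m_\beta+O(K^{-\infty})$.

Choose four discs, with centres $x_j$ and a common radius $r(t_1)=C(\delta)K$. Each is to contain the $\delta K$-neighbourhood of $Q'$, and the $j$th is to lie at distance $\delta K$ from the $j$th side of $Q$. This is possible for large $C(\delta)$. Put

$$z_j=|x-x_j|-r(t),\qquad V_j=\psi(z_j)-q,\qquad q=K^{-3/2},\qquad\dot r=-K^{-7/4}.$$

For $|y|\le1$, with components taken along and across $x$,

$$|x+y|\ge|x|+y_\parallel+\frac{y_\perp^2}{2+2|x|}.$$

Since $\bar m'>0$, this gives $F(\psi(z_j))\ge(c/K)\mathbf 1_{|z_j|\le z_0}$. By Eq. (15), $F(V_j)-\partial_tV_j\ge\gamma q$. The same inequality holds for $V=\max_jV_j$, because the convolution term in $F$ is monotone.

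Within unit distance of $\partial Q$, $V=m_\beta-q+O(e^{-cK})$. Extending $V$ periodically from $Q$ therefore changes the inequality by only $O(e^{-cK})$. At $t_1$ we have $V\le-m_\beta-q/2$ on $Q'$ and $V\le m_\beta-q$ elsewhere, so $V\le g$. Hence $g\ge V$ afterwards. After a time $O(K^{11/4})$ we reach $r=-K$, and then $g\ge m_\beta-o(1)$ everywhere. This proves the upper bound in Eq. (14).

It remains to evaluate the bounds. As $\tau\to\infty$,

$$e^\tau Y=A_1\cos(2\pi y_1+\theta_1)+A_2\cos(2\pi y_2+\theta_2)+Y',\qquad\langle\|Y'\|_\infty\rangle\to0 .$$

Here $A_1$ and $A_2$ are independent Rayleigh variables of mean $\sqrt\pi$. Their minimum has mean $\sqrt{\pi/2}$, so $\langle|A_1-A_2|\rangle=(2-\sqrt2)\sqrt\pi$. Inspecting the lines on which one of the cosines equals $\pm1$, we find

$$\begin{aligned}e^\tau\sqrt\kappa|Z_0|<|A_1-A_2|-\|Y'\|_\infty&\ \Longrightarrow\ \mathcal S,\\ e^\tau\sqrt\kappa|Z_0|>|A_1-A_2|+\|Y'\|_\infty&\ \Longrightarrow\ \mathcal C.\end{aligned}\tag{16}$$

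Integration over $Z_0$ shows that $P(\mathcal S)$ and $1-P(\mathcal C)$ are both asymptotic to $\sqrt{2/(\pi\kappa)}\,e^{-\tau}\langle|A_1-A_2|\rangle$. This is Eq. (4).

(c) Choose $\tau$ so large that each of two events has probability above $p$: that $Y+\sqrt{\kappa_2}Z_0$ has no zero, and that $|A_1-A_2|>\|Y'\|_\infty$. By Eq. (1), $\kappa_1\to0$ as $T_1\to1$. By Eq. (16), $P(\mathcal S)>p$ for $T_1$ close enough to $1$. Part (a) and Eq. (14) complete the proof. ∎

Finally we ask whether a phase transition is needed. Consider a ring of $N$ spins with $H=-\sum_i\sigma_i\sigma_{i+1}$, with the same heat-bath dynamics and the same two preparations. A crossing has been computed numerically for short rings in an external field [8]. Here there is no field.

**Theorem 3.** *Let $0\le T_l<T_1<T_2\le\infty$. For free starts, $E_1(t)<E_2(t)$ at all times. For constrained starts and large even $N$, $E_1(0)<E_2(0)$, but $E_1(t)>E_2(t)>E_{\rm eq}$ for all sufficiently large $t$, where $E_{\rm eq}$ is the equilibrium energy per spin. In that case, if $T_l>0$,*

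$$\lim_{N\to\infty}\lim_{t\to\infty}\frac{E_1(t)-E_{\rm eq}}{E_2(t)-E_{\rm eq}}=e^{2/T_1-2/T_2}.$$

*Proof.* The correlations $G_r=\langle\sigma_0\sigma_r\rangle$ obey [14]

$$\dot G_r=-2G_r+\tanh(2\beta)\,(G_{r-1}+G_{r+1}),\qquad G_0=G_N=1,$$

and $E=-G_1$. In both ensembles the initial energy increases strictly with $T_s$. For free starts every $G_r(0)$ is nondecreasing in $b$ [19]. The equation preserves this order, and the difference in $G_1$ stays above $e^{-2t}$ times its initial value. This proves the first claim.

The strictly slowest mode of the equation is $\sin(\pi r/N)$. At late times $E-E_{\rm eq}$ is therefore asymptotic to a positive factor, independent of $T_s$, times

$$\sum_{r=1}^{N-1}[G_r^{\rm eq}-G_r(0)]\sin\frac{\pi r}N,\tag{17}$$

provided this sum is nonzero. Its equilibrium part is nonnegative, and is $O(1/N)$ if $T_l>0$.

For the initial part, put $v_r=\langle(\sigma_1+\dots+\sigma_r)^2\rangle$ at $t=0$. Then $v_{r+1}-2v_r+v_{r-1}=2G_r(0)$, with $v_0=0$. The constraint gives $v_N=0$. Summation by parts yields

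$$-\sum_rG_r(0)\sin\frac{\pi r}N=\Big(1-\cos\frac\pi N\Big)\sum_rv_r\sin\frac{\pi r}N.\tag{18}$$

With the transfer matrix $\mathsf T(\sigma,\sigma')=e^{b\sigma\sigma'+i\theta\sigma'}$,

$$v_r=-\frac{\int_{-\pi/2}^{\pi/2}{\rm Tr}\,[(\partial_\theta^2\mathsf T^r)\,\mathsf T^{N-r}]\,d\theta}{\int_{-\pi/2}^{\pi/2}{\rm Tr}\,\mathsf T^N\,d\theta}.$$

The eigenvalues of $\mathsf T$ are $e^b\cos\theta\pm(e^{-2b}-e^{2b}\sin^2\theta)^{1/2}$. The largest modulus is attained only at $\theta=0$. Near that point the leading eigenvalue is simple and equals $\Lambda=\Lambda(0)e^{-\chi\theta^2/2+O(\theta^4)}$, where now $\chi=e^{2b}$.

Including the minus sign, the upper integrand there is

$$\Lambda^N\,[\chi r-\chi^2r^2\theta^2+O(1+r|\theta|+r^2\theta^4)].$$

Laplace's method gives $v_r=\chi r(1-r/N)+O(\sqrt N)$, uniformly in $r$. Since $\int_0^1y(1-y)\sin\pi y\,dy=4/\pi^3$, the quantity (18) tends to $(2/\pi)e^{2/T_s}$. This is positive and strictly decreasing in $T_s$. Inserting it in (17) proves the remaining claims. ∎

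We have derived the Mpemba effect in a paramagnet-to-ferromagnet quench from the spin-flip dynamics of an unfrustrated model. At leading order, the starting temperature enters the late-time results only through the number $\kappa$ of Eq. (1). Equation (3) gives the divergence of the crossing time anticipated in Ref. [9], with exponent one when $R\to\infty$ is taken first. Theorem 3 shows that a phase transition is not necessary for the crossing.

In both models the inversion comes from fixing the magnetization, in agreement with the two-dimensional simulations of Ref. [11]. It also depends on the size of the box. As $\tau\to0$ we have $\Theta\simeq(\pi/2\tau)^{d/2}$, so the ratio in Eq. (3) exceeds one by about $(\kappa_2-\kappa_1)/(2\Theta)$. This is inversely proportional to the volume measured in units of the first domains.

Theorems 1 and 2 are asymptotic in $R$, require $T_l>0$, and apply in the stated time windows. They do not account for the effect reported for free starts with nearest-neighbour interactions in $d=3$ [11]. A proof for the nearest-neighbour square lattice below $T_c$ remains open. If the same mechanism operates there, colder constrained starts should end in stripes more often, and the inversion at a fixed time should weaken as $L$ grows. Both predictions can be tested by simulation.
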